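\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{theo}{Theorem}
\newtheorem*{propos}{Proposition}

\title{Quadratic Cohomology without Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that Agrachev's quadratic cohomology satisfies its axioms, including invariance
under regular homotopies. One cochain map identifies it with the compactly supported cohomology of the
set where the family of quadratic forms is negative.
\end{abstract}

\section{Introduction}

The solutions of one quadratic inequality in $P=\mathbb RP^N$ retract onto a projective subspace, whose
dimension is read off from the signs of the eigenvalues $\lambda_1\ge\cdots\ge\lambda_{N+1}$. A system
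of inequalities leads to a family of forms $f_v,\ v\in V$, parametrized by Lagrange multipliers. The
signs then give only the second page of a spectral sequence $F^r$, studied by Agrachev and Lerario
\cite{AgLe}. Its differential $d_2$ is multiplication by the cycles $\lambda_j=\lambda_{j+1}$.

In \cite{Ag}, Agrachev builds from these cycles a cochain complex on the parameter space alone. Its
cohomology is the {\it quadratic cohomology} $\hat H_{\mathcal Q}$, and the differentials of its spectral
sequence $E^r$ are Massey products. The main result of \cite{Ag} is that $\hat H_{\mathcal Q}$ satisfies
a version of the Eilenberg--Steenrod axioms. The hard axiom is invariance under regular homotopies,
during which the second page may jump. The proof in \cite{Ag}, the only one we know, lists the generic
degenerations of a homotopy, blows them up to normal forms and treats the resulting cases. It relies on
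the formula for $d_2$ from \cite{AgLe} and on the exactness theorem of \cite{Ag11}, which is obtained
from Thom spaces and Schubert calculus.

We use none of this. We show instead that quadratic cohomology is an ordinary cohomology group, for which
the axioms are easy. Coefficients are $\mathbb Z_2$ throughout, and $\mathcal Q$ is the space of quadratic
forms on $\mathbb R^{N+1}$.

\begin{theo} Let $W\subset V$ be compact manifolds with convex boundaries and $f:V\to\mathcal Q$ a
continuous map. There is a natural isomorphism
$$
\hat H^n_{\mathcal Q}(f_V,f_W)\cong H^n_c(\Omega),\qquad
\Omega=\{(v,x)\in(V\setminus W)\times P:\ f_v(x)<0\}.
$$
On regular families, $\hat H_{\mathcal Q}$ satisfies the exactness, excision, point and homotopy axioms.
\end{theo}

The isomorphism is a Leray--Hirsch map $\xi\mapsto\sum\xi_jz_j$. Here $z_j$ is a cochain on
$\mathcal Q\times P$ that vanishes where $q(x)>\lambda_{j+1}(q)$. The key observation is that a rank one
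perturbation deforms all of $\mathcal Q\times P$ into that open set, so there is no obstruction to
constructing $z_j$. The same map shows that $E^r$ and $F^r$ coincide, a question left open in \cite{Ag}.

The axioms are recalled in Section~2, the complex is defined in Section~3, and the Theorem is proved in
Section~4. One point of the original definition needs a repair: the ``adapted'' simplices of \cite{Ag}
can fail to compute homology near triple eigenvalues. We therefore keep all simplices and add to the
differential some terms supported at such points. These terms vanish for generic families with
$\dim V\le4$. In any dimension, a change of basis removes them whenever the simplices have the properties
asserted in \cite{Ag}, so the Theorem then applies to the original complex. All this is shown in Section~5.

Several ingredients are borrowed. The flows of Sections 2 and 5 are those of \cite[Lemmas 1, 3, 4]{Ag}.
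Rank one perturbations are used to contract a different space in \cite[Lemma~1]{Ag11}, and our test disc
comes from \cite[Prop.~2]{Ag11}. The algebra is that of twisting cochains \cite{Br} and of defining
systems for Massey products \cite{Kr}.

As an illustration, we recover the example of \cite{Ag}. View the traceless Hermitian $2\times2$ matrices
as a 3-dimensional space $i\mathrm{su}(2)$ of real symmetric $4\times4$ matrices. For any real symmetric
$4\times 4$ matrix $S$, put
$$
C_j=\{H\in i\mathrm{su}(2):\ \lambda_j(S+H)=\lambda_{j+1}(S+H)\},\quad j=1,2,3.
$$
\begin{propos}[\cite{Ag}] Each $C_j$ is nonempty. For generic $S$ these sets are curves, and the linking
numbers of $C_2$ with $C_1$ and with $C_3$ are odd.
\end{propos}
The proof is in Section~6. Such links also occur in the band theory of solids, where they are detected by
a Stiefel--Whitney class \cite{AKKY}.

\section{Regular Homotopy}

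A {\it manifold with a convex boundary} is a subset of a smooth manifold that coincides with a closed
convex set in suitable coordinates near each of its points. Parameter spaces are compact, as they tacitly
are in \cite{Ag}. If $V$ is such a manifold, so is $Y=V\times P$. In convex coordinates, the tangent cone
$T_yY$ is the closure of the convex cone $\{a(y'-y):\ y'\in Y,\ a\ge0\}$.

We evaluate forms on unit vectors, so that a family $f:V\to\mathcal Q$ is also a function on $Y$. It is
{\it regular} if it is $C^1$ and at each of its zeros $y$ there is $\xi\in T_yY$ with
$\langle d_yf,\xi\rangle>0$. A pair $(f_V,f_W)$ is regular if $f$ and $f|_W$ are. A morphism is a map of
pairs $\varphi:(V_1,W_1)\to(V_0,W_0)$ with $f^1=f^0\circ\varphi$. The axioms of \cite{Ag} ask for a
contravariant functor with the usual exact sequence of a pair, the usual excision, and two more properties.

\smallskip\noindent{\sl Point axiom.} If $V$ is a point and $f_v=q$ is nondegenerate, the cohomology is
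$H^\cdot(P,\{q>0\})$.

\smallskip\noindent{\sl Homotopy axiom.} Let $F:[0,1]\times V\to\mathcal Q$ be $C^1$, with every $F_t$
regular on $V$ and on $W$. Then each inclusion $\{t\}\times(V,W)\hookrightarrow[0,1]\times(V,W)$ induces
an isomorphism.

\begin{prop}\label{flow} Let $F:[0,1]\times Y\to\mathbb R$ be $C^1$, with every $F_t$ regular. Then the
pair $\left([0,1]\times Y,\{F\ge0\}\right)$ deformation retracts onto its slice at any $t_0\in[0,1]$.
\end{prop}
\begin{proof} Fix $c>\max|\partial_tF|$. There is a smooth vector field $Z_t(y)\in T_yY$ such that
$\langle d_yF_t,Z_t(y)\rangle>c$ at all zeros of $F$. Indeed, near a zero $(t,y)$ we may take the field
$w\mapsto a(y'-w)$ in convex coordinates, where $y'\in Y$, $\langle d_yF_t,y'-y\rangle>0$ and $a$ is large.
Away from the zeros we take the zero field. The conditions are convex, so a partition of unity glues these
fields.

A smooth field with values in the tangent cones of a closed set preserves that set in forward time
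\cite{Na}. Hence the trajectories of $\pm\partial_t+Z_t$ stay in $Y$. At its zeros, $F$ has positive
derivative along both fields, so they also preserve $\{F\ge0\}$. Now move $(t,y)$ for the time $s|t-t_0|$,
$0\le s\le1$, along the field that heads for $t_0$.
\end{proof}

{\bf Remark.} For one regular $f$ and small $\tau>0$, the flow of $Z$ preserves $\{f>-\tau\}$ and $\{f>0\}$
and carries the first set into the second in finite time. Therefore
$$
H^\cdot_c(\{f<0\})=\varinjlim_{\tau\to0}H^\cdot(Y,\{f>-\tau\})=H^\cdot(Y,\{f>0\}). \eqno(1)
$$
The right-hand side is the group denoted by $H_{\mathcal Q}(f)$ in \cite{Ag}.

\section{A Spectral Sequence}

For a locally contractible metrizable space $X$, let $C^\cdot(X)$ consist of the singular cochains that
vanish on degenerate simplices, taken modulo locally zero cochains. We write the cup product as
juxtaposition, and usually omit pull-backs from the notation. The following facts are standard \cite{Bre}.
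\begin{itemize}
\item $C^\cdot(X)$ is the complex of sections of a flabby resolution of the constant sheaf. Thus a cochain
has a closed support, and $\mathrm{supp}(ab)\subset\mathrm{supp}\,a\cap\mathrm{supp}\,b$. On a point,
cochains of positive degree vanish.
\item Cochains supported in a closed set $A$ compute $H^\cdot(X,X\setminus A)$.
\item If $X$ is compact and $O$ is open, the cochains supported in $O$ form a complex $C^\cdot_c(O)$. It
computes $H^\cdot_c(O)$, which is the \v Cech cohomology of the pair $(X,X\setminus O)$.
\end{itemize}

For $0\le k<j\le N$, put
$$
\Sigma_{jk}=\{q\in\mathcal Q:\ \lambda_{k+1}(q)=\lambda_{j+1}(q)\}.
$$
On this closed semialgebraic set, $m=j-k+1$ eigenvalues coincide. Its codimension is therefore
$\frac{m(m+1)}2-1$, as one sees by counting the choices of an $m$-plane, an eigenvalue and a form on the
orthogonal complement. In particular, $\Sigma_j=\Sigma_{j,j-1}$ is a submanifold of codimension 2 outside a
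set of codimension 5. Choose a cocycle $l^j\in C^2(\mathcal Q)$, supported in $\Sigma_j$, whose class in
$H^2(\mathcal Q,\mathcal Q\setminus\Sigma_j)$ is the intersection number with $\Sigma_j$.

\begin{lemma}\label{L} There is a strictly lower triangular matrix $L=(l_{jk})$ such that
$$
l_{jk}\in C^{j-k+1}(\mathcal Q),\quad \mathrm{supp}\,l_{jk}\subset\Sigma_{jk},\quad
l_{j,j-1}=l^j,\quad \delta L=L^2.
$$
\end{lemma}
\begin{proof} Use induction on $m=j-k+1\ge3$. The cochain $\sum_{k<a<j}l_{ja}l_{ak}$ is already defined. It
is a cocycle, because $L^2L+LL^2=0$. It has degree $m+1$ and is supported in $\Sigma_{jk}$, whose
codimension exceeds $m+1$. Hence it is the coboundary of a cochain $l_{jk}$ supported in $\Sigma_{jk}$.
\end{proof}

Given $f:V\to\mathcal Q$ and $W\subset V$, we pull $L$ back to $V$ and set
$$
\Omega_j=\{v\in V\setminus W:\ \lambda_{j+1}(f_v)<0\},\qquad
K^n=\bigoplus_{j=0}^NC_c^{n-j}(\Omega_j).
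$$
We call the $j$-th summand the $j$-th {\it row} of $K$. The differential of $\xi=(\xi_0,\ldots,\xi_N)$ is
$$
d\xi=\delta\xi+\xi L,\quad\mbox{that is,}\quad (d\xi)_k=\delta\xi_k+\sum_{j>k}\xi_jl_{jk}. \eqno(2)
$$
It preserves $K$ because $\Omega_j\cap f^{-1}(\Sigma_{jk})\subset\Omega_k$, and
$d^2\xi=\xi(\delta L+L^2)=0$. The {\it quadratic cohomology} $\hat H_{\mathcal Q}(f_V,f_W)$ is the
cohomology of $(K,d)$. Pull-back of cochains makes it a functor.

The filtration of $K$ by the degree of cochains gives a spectral sequence with
$E^2_{i,j}=H^i_c(\Omega_j)$. By (2), a cocycle $\xi_j$ of the $j$-th row survives to $E^r$ exactly when
there are cochains $\xi_k$ in the rows $k=j-1,\ldots,j-r+2$ with
$\delta\xi_k=\sum_{k<a\le j}\xi_al_{ak}$. In that case
$$
d_r[\xi_j]=\Bigl[\ \sum_{a=j-r+2}^{j}\xi_a\,l_{a,j-r+1}\Bigr].
$$
This is the Massey product $\langle\xi_j,l^j,\ldots,l^{j-r+2}\rangle$, with the defining system formed by
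the $\xi_a$ and the $l_{ak}$.

\section{Comparison}

Consider the open sets
$$
G_j=\{(q,x)\in\mathcal Q\times P:\ q(x)>\lambda_{j+1}(q)\},\quad j=0,\ldots,N.
$$
Note that $G_0$ is empty.

\begin{lemma}\label{acyclic} $H^\cdot(\mathcal Q\times P,G_j)=0$ for $j\ge1$.
\end{lemma}
\begin{proof} Let $p_x$ be the form $y\mapsto\langle x,y\rangle^2$, where $|x|=1$. Adding $tp_x$ to $q$,
with $t\ge0$, raises $q(x)$ by exactly $t$ and each eigenvalue by at most $t$. Hence
$(q,x)\mapsto(q+tp_x,x)$ preserves $G_j$. The form does not change on the hyperplane $x^\perp$, so the
minimax principle gives
$$
\lambda_{j+1}(q+tp_x)\le\lambda_2(q+tp_x)\le\lambda_1(q).
$$
Letting $t$ run from 0 to $1+\lambda_1(q)-q(x)$, we deform the pair $(\mathcal Q\times P,G_j)$ into $G_j$.
\end{proof}

\begin{lemma}\label{z} There are cochains $z_j\in C^j(\mathcal Q\times P)$, $0\le j\le N$, such that
$z_0=1$, $z_j$ vanishes on $G_j$, and the column $z=(z_j)$ satisfies $\delta z=Lz$.
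\end{lemma}
\begin{proof} Suppose $z_0,\ldots,z_{j-1}$ are constructed. Then $\sum_{k<j}l_{jk}z_k$ is a cocycle, because
$L^2z+L(Lz)=0$. On the support of $l_{jk}z_k$ we have $q(x)\le\lambda_{k+1}(q)=\lambda_{j+1}(q)$, so this
cocycle vanishes on $G_j$. By Lemma~\ref{acyclic} it is the coboundary of a cochain $z_j$ vanishing on $G_j$.
\end{proof}

The entries of $L$ vanish on a point, so the restriction of $z_j$ to a fiber $\{q\}\times P$ is a cocycle.
Let $u$ be the generator of $H^1(P)$.

\begin{lemma}\label{fiber} On every fiber $\{q\}\times P$, the class of $z_j$ is $u^j$.
\end{lemma}
\begin{proof} We first check that this class does not depend on $q$. Equip
$\bigoplus_kC^{\cdot-k}(\mathcal Q)$ with the differential (2). Restriction to a point of $\mathcal Q$ is a
quasi-isomorphism on each row, hence on the whole complex. So there is a $d$-cocycle
$\xi=(\xi_0,\ldots,\xi_j,0,\ldots,0)$ of total degree $j$ with $\xi_j=1$. Then $\xi z$ is a cocycle on
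$\mathcal Q\times P$, and it restricts to $z_j$ on every fiber. Since $\mathcal Q$ is connected, the claim
follows.

Now use induction on $j$, starting from $z_0=1$. Let $\Delta$ be the disc of matrices
$$
A_+\oplus\begin{pmatrix}s&t\\ t&-s\end{pmatrix}\oplus A_-,\qquad s^2+t^2\le1,
$$
where $A_\pm$ are fixed diagonal matrices with distinct diagonal entries, $A_+>1$ has size $j-1$, and
$A_-<-1$. This disc meets $\Sigma_j$ once, transversally, at its center, and misses all other
$\Sigma_{ak}$. On $\Delta\times P$ we thus have
$$
\delta z_{j-1}=0,\qquad \delta z_j=l^jz_{j-1}.
$$
By induction and the K\"unneth formula, $l^jz_{j-1}$ has a nonzero class in
$H^{j+1}(\Delta\times P,\partial\Delta\times P)$. This class is the image of $[z_j|_{\partial\Delta\times P}]$
under the connecting homomorphism. Hence
$$
[z_j|_{\partial\Delta\times P}]=\alpha\,u^j+\beta\,\theta u^{j-1}\ne0,
$$
where $\theta$ generates $H^1(\partial\Delta)$ and $\alpha,\beta\in\mathbb Z_2$.

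The first $j$ eigenvectors span an $\mathbb RP^{j-1}$-bundle $M\subset\partial\Delta\times P$ over the
circle. It lies in $G_j$, so $z_j$ vanishes on $M$. On the other hand, $\theta u^{j-1}$ takes the value 1 on
the closed $j$-manifold $M$, because $u^{j-1}$ takes the value 1 on its fiber. Thus $\alpha=0$ is impossible.
\end{proof}

Given a family $f$, pull the $z_j$ back to $V\times P$ and put
$$
\Phi:K\to C^\cdot_c(\Omega),\qquad \Phi(\xi)=\xi z=\sum_j\xi_jz_j.
$$
On the support of $\xi_jz_j$ we have $v\notin W$ and $f_v(x)\le\lambda_{j+1}(f_v)<0$, so $\Phi$ does take
values in $C^\cdot_c(\Omega)$. It is a cochain map, since $\delta(\xi z)=(\delta\xi+\xi L)z$. It commutes
with morphisms, since $L$ and $z$ were chosen once and for all.

\begin{prop}\label{qis} $\Phi$ induces an isomorphism in cohomology.
\end{prop}
\begin{proof} Suppose first that $V$ is a point and $W=\emptyset$. Let $q=f_v$ have $k$ nonnegative
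eigenvalues. Then $K$ has one generator in each degree $j=k,\ldots,N$, and $d=0$. Shrinking the component
of $x$ in the negative eigenspace retracts $\{q\ge0\}$ onto $\mathbb RP^{k-1}$. Hence
$H^\cdot_c(\Omega)=H^\cdot(P,\mathbb RP^{k-1})$ embeds in $H^\cdot(P)$ as the span of $u^k,\ldots,u^N$. By
Lemma~\ref{fiber}, $\Phi$ sends the generators of $K$ to this basis.

In general, $\Phi$ is the map on global sections of a morphism $\mathcal K\to\mathcal R$ of complexes of
sheaves on $V$. Here $\mathcal K$ is built from the sheaves of cochains supported in the $\Omega_j$, and
$\mathcal R$ is the direct image of the sheaf of cochains supported in $\Omega$. All these sheaves are soft,
being modules over the flabby sheaf of 0-cochains on $V$. A morphism of bounded below complexes of soft
sheaves on a compact space that is a quasi-isomorphism on stalks is also one on global sections
\cite[Ch.~II]{Bre}. So it suffices to examine the stalks.

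At $v\in W$ both stalks are zero. At $v\notin W$, restriction to $v$ maps $\mathcal K_v\to\mathcal R_v$ to
the map $\Phi$ of the one-point family $f_v$. This restriction is a quasi-isomorphism on $\mathcal K_v$,
because it is one on each row. It is a quasi-isomorphism on $\mathcal R_v$ by proper base change: the stalk
of the direct image under $V\times P\to V$ computes the cohomology of the fiber \cite[Ch.~IV]{Bre}. We are
back in the case of a point.
\end{proof}

\begin{proof}[Proof of the Theorem] Proposition~\ref{qis} gives the natural isomorphism, so we check the
axioms for $H^\cdot_c(\Omega)$. The set $\Omega$ of the pair $(V,W)$ is open in that of $V$, and its
complement is that of $W$; this gives the exact sequence. Removing an open subset of $V$ contained in $W$
does not change $\Omega$; this is excision. The point axiom is (1). By exactness and the five lemma, the
homotopy axiom reduces to the case $W=\emptyset$. There it follows from Proposition~\ref{flow} and the
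homotopy invariance of \v Cech cohomology.
\end{proof}

\begin{corollary}\label{leray} From the second page on, $E^r$ is the Leray spectral sequence of the
projection $\Omega\to V$ for cohomology with compact supports.
\end{corollary}
\begin{proof} In each total degree, the filtration by the degree of cochains is a renumbering of the
filtration by the subcomplexes $\mathcal K_{\le j}$ made of the rows $0,\ldots,j$. The $j$-th row resolves
a sheaf placed in degree $j$. Hence the inclusion of the canonical truncation $\tau_{\le j}\mathcal K$ in
$\mathcal K_{\le j}$ is a quasi-isomorphism. So is
$\Phi:\tau_{\le j}\mathcal K\to\tau_{\le j}\mathcal R$. The canonical truncations of $\mathcal R$ define the
Leray sequence \cite[\S1.4]{De}.
\end{proof}

In particular, neither $\hat H_{\mathcal Q}$ nor $E^r$ depends on the choice of $L$.

\section{General Position}

We now match our complex with the one written in \cite{Ag}. Let $\Lambda_{j,m}$, $m\ge2$, be the manifold of
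forms with an eigenvalue $\lambda_j=\cdots=\lambda_{j+m-1}$ of multiplicity exactly $m$, and let
$\Lambda^0_{j,m}$ be the part where this eigenvalue is zero. A smooth regular pair is in {\it general
position} if $\partial V,\partial W$ are smooth and the restrictions of $f$ to
$V,W,\partial V,\partial W$ are transversal to all these manifolds. The complex of \cite{Ag} is defined for
such pairs, and the others are reached by approximation. That last step is not needed here, since $K$ is
defined for all pairs and the Theorem covers all regular ones.

Let $f$ be in general position, and put $V^j_f=\{v:\lambda_j(f_v)>0\}$.

\begin{lemma}\label{levels} The closure of $V^j_f$ is $\{\lambda_j\ge0\}$. For small $\tau>0$, all inclusions
among the subsets $\{\lambda_j>c\}$ and $\{\lambda_j\ge c\}$ of $V$, $|c|\le\tau$, are homotopy equivalences.
\end{lemma}
\begin{proof} If $\ker f_v\ne0$, there is $\xi\in T_vV$ such that $d_vf(\xi)$ is positive definite on
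$\ker f_v$. When the kernel is a line, this is regularity. Otherwise it follows from transversality to
$\Lambda^0_{j,m}$, whose tangent space consists of the forms vanishing on the kernel. Glue these vectors
into a field as in Proposition~\ref{flow}. By first order perturbation theory and compactness, for small
$\tau$ every eigenvalue in $[-\tau,\tau]$ increases along this field at a rate bounded away from zero. Its
flow proves both assertions.
\end{proof}

For $W=\emptyset$ we obtain $E^2_{i,j}=H^i(V,V_f^{j+1})$, as in \cite{Ag}. The sequence $F^r$ is defined in
\cite[proof of Th.~2]{AgLe} as the Leray sequence of the pair $(V\times P,\{f\ge\epsilon\})$ for small
$\epsilon>0$. By Corollary~\ref{leray}, $E^r$ is the Leray sequence of $(V\times P,\{f\ge0\})$. By
Lemma~\ref{levels}, the inclusion of these pairs induces an isomorphism of second pages. Hence
$E^r\cong F^r$ for all $r\ge2$.

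\medskip
The cochains of \cite{Ag} are defined on a class $\mathcal S$ of smooth singular simplices of $V$. This
class is closed under taking faces, and on its simplices $f$ is transversal to all $\Lambda_{j,m}$. Counting
intersections with $\Lambda_{j,2}$ gives a 2-cocycle $l^j_f$ on $\mathcal S$. The construction rests on two
properties:

\smallskip
(a) the simplices of $\mathcal S$ lying in any open set compute its homology;

(b) $l^j_f\,l^{j-1}_f=0$ on $\mathcal S$.

\smallskip\noindent
The $j$-th row consists of the cochains that vanish on a neighborhood of $V^{j+1}_f\cup W$, and the
differential on it is $\xi\mapsto\delta\xi+\xi l^j_f$. The sizes of the simplices and of the neighborhoods
are governed by an arbitrarily small parameter $\varepsilon$. We pass to the direct limit as
$\varepsilon\to0$ and call the resulting complex $K_{\mathcal S}$.\footnote{The radius of the neighborhood in
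\cite{Ag} is $i\varepsilon$ in degree $i$. For $\delta$ to preserve the rows, it should depend on the row
and not on the degree. The limit removes this choice.} By Lemma~\ref{levels}, its $j$-th row consists of the
cochains on $\mathcal S$, modulo locally zero ones, that are supported in $\Omega_j$.

\begin{prop}\label{gauge} If {\rm(a)} and {\rm(b)} hold, there is a filtered map $K\to K_{\mathcal S}$ that
induces an isomorphism of the spectral sequences from the second page on, and hence of the cohomology groups.
\end{prop}
\begin{proof} By (a), cochains on $\mathcal S$ also give a flabby resolution of the constant sheaf. So
restriction to $\mathcal S$ is a quasi-isomorphism for the open and closed supports that we use. Let $L'$ be
the matrix with entries $l^j_f$ just below the diagonal and zeros elsewhere. By (b), $\delta L'=L'^2$. We
construct a lower triangular matrix $g$ of cochains on $\mathcal S$ such that
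$$
g_{jj}=1,\quad \deg g_{jk}=j-k,\quad \mathrm{supp}\,g_{jk}\subset f^{-1}(\Sigma_{jk}),\quad
\delta g=Lg+gL'.
$$
Use induction on $m=j-k+1$. The $(j,k)$ entry of $Lg+gL'$ is already defined, and it is a cocycle of degree
$m$ supported in $f^{-1}(\Sigma_{jk})$. It is a coboundary with this support. For $m=2$ this holds because
it equals $l^j+l^j_f$, and for $m\ge3$ because $f^{-1}(\Sigma_{jk})$ has codimension greater than $m$. The
required map is restriction to $\mathcal S$ followed by $\xi\mapsto\xi g$.
\end{proof}

The matrix $g$ can be pulled back along any morphism that respects the chosen simplices. The comparison then
commutes with the induced map, so the axioms pass from $K$ to $K_{\mathcal S}$.

\medskip{\bf Remark.} In \cite{Ag}, property (b) is secured by using {\it adapted} simplices: small
transversal simplices none of whose 4-dimensional faces meets both $\Lambda_{j,2}$ and $\Lambda_{j+1,2}$. If
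$f$ has no triple eigenvalues, for instance if $\dim V\le4$, the last condition holds for all small
simplices and (a) is standard. In that case the $l_{jk}$ with $j-k\ge2$ vanish on $V$.

With triple eigenvalues, (a) can fail. Take $N=2$, let $V$ be the unit ball in the 5-dimensional space of
traceless forms, and let $f_v=v-2$. The sets $D_j=V\setminus\Sigma_j$, $j=1,2$, cover $V\setminus\{0\}$. Each
is homotopy equivalent to $\mathbb RP^2$, and their intersection to the flag manifold of $\mathbb R^3$. Every
facet of an adapted 5-simplex lies in $D_1$ or in $D_2$. If all lie in the same one, the boundary of the
simplex has degree zero about the origin. Otherwise the boundary is the union of a ball in $D_1$ and a ball
in $D_2$, glued along $S^3$. By Mayer--Vietoris, its degree mod 2 equals that of the map from this $S^3$ to
the flag manifold. That degree is even, because the map lifts to the 8-fold universal cover. Thus a finely
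and generically triangulated sphere about the origin is an adapted cycle that bounds no adapted chain. This
is why we include the higher entries of $L$.

\section{An example}

We prove the Proposition of the Introduction. Adding a scalar matrix, we may assume that $S$ is negative
definite. A matrix $H\in i\mathrm{su}(2)$ has the double eigenvalues $\pm\|H\|$. Let $V$ be the ball
$\|H\|\le R$, where $R>\|S\|$, and let $f_H=S+H$, $W=\emptyset$.

For $x\in\mathbb RP^3$, let $H_x\in V$ be equal to $R$ on the complex line through $x$ and to $-R$ on its
orthogonal complement. The set $\{H\in V: f_H(x)\ge0\}$ is convex and contains $H_x$. Moving $H$ linearly to
$H_x$ therefore deforms the pair $(V\times P,\{f\ge0\})$ into $\{f\ge0\}$. By the Theorem,
$\hat H_{\mathcal Q}(f)=0$.

We have $\Omega_2=\Omega_3=V$. The sets $\Omega_0$ and $\Omega_1$ lie in the interior of $V$. They are
star-shaped about 0, because $S+tH\le t(S+H)$ for $0\le t\le1$. So $E^2$ consists of four copies of
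$\mathbb Z_2$, at the places $(0,3),(0,2),(3,1),(3,0)$. They must cancel, and hence both differentials
$$
d_3:E^3_{0,j}\to E^3_{3,j-2},\qquad j=2,3,
$$
are nonzero. If some $C_j$ were empty, $K$ would split into the rows below $j$ and the remaining rows, and
one of these differentials would vanish. So all $C_j$ are nonempty.

For generic $S$, the family is transversal to all $\Lambda_{j,m}$. Then there are no triple eigenvalues, the
$C_j$ are disjoint smooth curves, and $C_2\subset\Omega_1$ is compact. Now $d_3(1)=[\eta\,l^{j-1}]$, where
$\eta\in C^1_c(\Omega_{j-1})$ and $\delta\eta=l^j$. The cochain $\eta$ is dual to a 2-chain bounded by $C_j$
(modulo $\partial V$ if $j=3$), and $\eta\,l^{j-1}$ counts the intersections of this chain with $C_{j-1}$.
As observed in \cite{Ag}, this is the linking number of $C_j$ and $C_{j-1}$ mod 2. Both linking numbers are
therefore odd. \qed

\begin{thebibliography}{9}
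\bibitem{Ag} A.~A.~Agrachev, {\it Quadratic cohomology}. Arnold Math. J. {\bf 1} (2015), 37--58;
arXiv:1301.2059.
\bibitem{Ag11} A.~A.~Agrachev, {\it On the space of symmetric operators with multiple ground states}.
Funct. Anal. Appl. {\bf 45} (2011); arXiv:1107.3010.
\bibitem{AgLe} A.~Agrachev, A.~Lerario, {\it Systems of quadratic inequalities}. Proc. London Math. Soc.
{\bf 105} (2012), 622--660; arXiv:1012.5731.
\bibitem{AKKY} J.~Ahn, D.~Kim, Y.~Kim, B.-J.~Yang, {\it Band topology and linking structure of nodal line
semimetals with $\mathbb Z_2$ monopole charges}. Phys. Rev. Lett. {\bf 121} (2018), 106403;
arXiv:1803.11416.
\bibitem{Bre} G.~E.~Bredon, {\it Sheaf theory}, 2nd ed. Springer, 1997.
\bibitem{Br} E.~H.~Brown, {\it Twisted tensor products, I}. Ann. of Math. {\bf 69} (1959), 223--246.
\bibitem{De} P.~Deligne, {\it Th\'eorie de Hodge, II}. Publ. Math. IH\'ES {\bf 40} (1971), 5--57.
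\bibitem{Kr} D.~Kraines, {\it Massey higher products}. Trans. Amer. Math. Soc. {\bf 124} (1966), 431--449.
\bibitem{Na} M.~Nagumo, {\it \"Uber die Lage der Integralkurven gew\"ohnlicher Differentialgleichungen}.
Proc. Phys.-Math. Soc. Japan {\bf 24} (1942), 551--559.
\end{thebibliography}

\end{document}
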